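\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\ho}{{\mathrm{hom}}}\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
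\title{Existence of correctors and quantitative homogenization for non-convex, random two-well composites subject to arbitrary strains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study stochastic homogenization of the two-well energy of elasticity on $\Z^d$, $d\ge2$, with independent random transformation strains and well depths. The laws are log-concave (for example Gaussian strains and logistic depths), and the depths are sufficiently spread out. The integrand is non-convex at every site. Nevertheless we prove that, for every macroscopic strain, there is a unique corrector, the stochastic single-cell formula holds, and the homogenized energy is $C^{1,1}$ and uniformly convex in the strain. The corrector has Gaussian tails and the growth known from the linear theory. We also obtain error estimates for representative volumes and for minimizers under loads of any size. The proof has two ingredients. First, the law of the minimizer is strongly log-concave, although the energy is not convex. Second, a bound on simultaneous low-energy excitations yields a Liouville theorem for minimizers, although the elastic interaction between the sites is not summable.
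\end{abstract}

\section{Introduction}

\subsection{Informal summary of the results}

The effective energy of a non-convex composite is given by a limit of minimization problems on larger and larger cells, see \cite{Br,Mu} for periodic and \cite{MM} for random media. This multi-cell formula says little about minimizers. A corrector need not exist, and the effective energy may lose ellipticity. Neukamm and Sch\"affner \cite{NS} showed that neither happens for regular \emph{periodic} composites at \emph{small strains}. They bound the stored energy from below by an integrand that is convex up to a null Lagrangian and agrees with it near the rotations. A Lipschitz estimate then confines the corrector to the region where the two agree.

Neukamm, Sch\"affner and Varga \cite{NSV} carried this program to random laminates. They also explain why it stops there: in a general random medium no uniform bound on the gradient of the corrector can be expected. A theory for random composites must therefore allow minimizers to sample the non-convex part of the energy at a positive fraction of points. The available corrector estimates in stochastic homogenization, e.g., \cite{GO,AS,FN,CG}, rest on convexity or monotonicity and do not cover this situation.

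In this paper we develop such a theory for a basic non-convex model of elasticity, the two-well energy with equal moduli (see \cite{Ko}),
\begin{equation}\label{W}
 W(x,F):=\min_{\sigma=\pm1}\Big(\tfrac12|SF-\sigma a_x|^2-\sigma b_x\Big),\qquad x\in\Z^d.
\end{equation}
Here $SF$ is the strain, $\pm a_x$ are the transformation strains of the two phases, and $2b_x$ is the difference of their depths. The $a_x$ are independent with variance of order $v$, and the $b_x$ are independent and spread over a length $1/\beta$. If $a_x\ne0$, then $W(x,\cdot)$ has a concave kink, which no null Lagrangian can remove. Under a log-concavity assumption on the laws, and for $\kappa:=\beta v$ below a fixed threshold, we prove the following at \emph{all} strains.
\begin{enumerate}[(i)]
\item There is a unique corrector, and it represents $W_\ho$ and $DW_\ho$. Its gradient fluctuates on the scale of the central limit theorem. The corrector has size $1$ for $d\ge3$ and $\sqrt{\log|x|}$ for $d=2$, as for linear equations.
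\item $W_\ho$ is $C^{1,1}$ and uniformly convex in the strain.
\item Minimizers under loads of any size homogenize at an explicit algebraic rate.
\end{enumerate}
To our knowledge, this is the first corrector theory with the scaling of the linear case for a class of energies with independent disorder in $d\geq2$ that does not reduce to a convex one. Randomness is essential. If $a_x\equiv S(z\otimes e_1)$ and $b_x\equiv0$, then laminates show that $W_\ho$ vanishes on the segment between $\pm z\otimes e_1$, and the single-cell formula fails.

Smallness of $\kappa$ does not lead to a contraction argument. Heuristically, a change of phase at the origin changes the strain at $x$ by $|x|^{-d}$, and thus triggers a change at $x$ with probability $\kappa|x|^{-d}$. This is not summable for any $\kappa>0$. The interaction also has no sign, so there is no comparison principle. The same divergence is well known in the physics of interacting two-level systems \cite{BSE,Le,AAIS}. In that language, (i) gives uniqueness of the ground state of a dipolar random-field Ising model at strong disorder.

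\subsection{Results for two-well composites}

Let $d\ge2$ and $m\geq1$. For $u:\Z^d\to\R^m$, let $\nabla u(x)$ be the matrix with columns $u(x+e_j)-u(x)$. We fix a linear map $S$ from $\R^{m\times d}$ onto a Euclidean space $\V$ whose complexification satisfies
\begin{equation}\label{ell}
 S(z\otimes\zeta)\neq0\qquad\text{for all }z\in\mathbb C^m\setminus\{0\},\ \zeta\in\mathbb C^d\setminus\{0\},
\end{equation}
and set $\D u:=S\nabla u$. Examples are $S=\mathrm{id}$, and $SF=\mathbb L^{1/2}\operatorname{sym}F$ for a positive definite elasticity tensor $\mathbb L$.

\begin{assumption}\label{ass}
The variables $a_x\in\V$ and $b_x\in\R$, $x\in\Z^d$, are all independent, and their laws do not depend on $x$. There are $v,\beta>0$ such that:
\begin{itemize}
\item[(A1)] On some linear subspace of $\V$, $a_0$ has an even density $\exp(-\frac{|a|^2}{2v}-V(a))$, where $V$ is convex with values in $(-\infty,\infty]$.
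\item[(A2)] $b_0$ has an even density $e^{-\psi}$, where $\psi:\R\to\R$ is convex and $\beta$-Lipschitz.
\item[(A3)] $\kappa:=\beta v\le\frac14$.
\end{itemize}
\end{assumption}

Every centered Gaussian law with covariance at most $v$ satisfies (A1), including laws supported on a line. Logistic and Laplace laws satisfy (A2).

Let $\T_L$ be a lattice cube of side $L$ centered (up to one site) at the origin, viewed as a torus. The multi-cell formula reads
\begin{equation}\label{multi}
 W_\ho(F):=\lim_{L\to\infty}\E\,W^{(L)}_\ho(F),\qquad W_\ho^{(L)}(F):=\min_{\phi:\T_L\to\R^m}L^{-d}\sum_{x\in\T_L}W(x,F+\nabla\phi(x)).
\end{equation}
The existence of the limit is part of Theorem~\ref{T2}.

\begin{definition}
A map $u:\Z^d\to\R^m$ is a \emph{ground state} if $\sum_x\big(W(x,\nabla u+\nabla\varphi)-W(x,\nabla u)\big)\ge0$ for all finitely supported $\varphi$. A \emph{corrector} for $F$ is a map $\phi$ such that $x\mapsto Fx+\phi(x)$ is a ground state, $\phi(0)=0$, and $\sup_x(1+|x|)^{-1/2}|\phi(x)|<\infty$.
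\end{definition}

We put $\gamma_2(r):=\log(2+r)$, and $\gamma_d(r):=1$ for $d\ge3$.

\begin{theorem}\label{T1}
There are $\kappa_0>0$ and $C<\infty$, depending only on $d$ and $S$, such that the following holds for every $F\in\R^{m\times d}$ under Assumption~\ref{ass} with $\kappa\le\kappa_0$.
\begin{enumerate}[(a)]
\item (Corrector). Almost surely there is exactly one corrector $\phi_F$. It is a measurable function of $(a,b)$, and $\nabla\phi_F$ is stationary with mean zero.
\item (Single-cell formula).
\[
 W_\ho(F)=\E\,W(0,F+\nabla\phi_F(0)),\qquad DW_\ho(F)=\E\,DW(0,F+\nabla\phi_F(0)).
\]
\item (Gaussian bounds). For all finitely supported matrix fields $g$ and all $x\in\Z^d$,
\[
 \E\exp\ip g{\nabla\phi_F}\le\exp\Big(Cv\sum_y|g(y)|^2\Big),\qquad \E\exp\frac{|\phi_F(x)|^2}{Cv\,\gamma_d(|x|)}\le2.
\]
\item (Regularity and uniform convexity). $W_\ho\in C^{1,1}(\R^{m\times d})$, and for all $G$,
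\[
 (1-2\kappa)|SG|^2\le\big(DW_\ho(F+G)-DW_\ho(F)\big)\cdot G\le|SG|^2.
\]
\end{enumerate}
Part (d) holds for all $\kappa\le\frac14$.
\end{theorem}

Our second result concerns finite samples. We write $\|g\|^2:=L^{-d}\sum_{\T_L}|g(x)|^2$.

\begin{theorem}[Quantitative homogenization]\label{T2}
Under Assumption~\ref{ass} there is $C=C(d,S)$ such that for all $L$ and $F$:
\begin{enumerate}[(a)]
\item (Representative volumes). The limit \eqref{multi} exists, and
\[
 |\E W_\ho^{(L)}(F)-W_\ho(F)|\le CvL^{-1},\qquad |D\E W^{(L)}_\ho(F)-DW_\ho(F)|\le C\sqrt v\,L^{-1/2}.
\]
\item (Fluctuations). Let $f:\T_L\to\R^m$ be deterministic with mean zero. Almost surely $\sum_{\T_L}\big(W(x,F+\nabla u)-f\cdot u\big)$ has a unique minimizer $u$ with mean zero. For all $g$,
\[
 \E\exp\ip g{\nabla u-\E\nabla u}\le\exp\Big(Cv\sum_y|g(y)|^2\Big),\qquad \E\|u-\E u\|^2\le Cv\,\gamma_d(L).
\]
\item (Homogenization error). The mean-zero minimizer $u_0$ of $\sum_{\T_L}\big(W_\ho(F+\nabla u)-f\cdot u\big)$ satisfies
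\[
 \|\nabla(\E u-u_0)\|\le C\big(\sqrt v+L\|f\|\big)L^{-1/3}.
\]
\end{enumerate}
\end{theorem}

On the unit torus with lattice spacing $\varepsilon=1/L$, the quantity $L\|f\|$ is the $L^2$-norm of the load. The random error in $L^2$ is then of order $\varepsilon\gamma_d(1/\varepsilon)^{1/2}$, and the systematic error is at most of order $\varepsilon^{1/3}$.

\begin{remark}
The model \eqref{W} is discrete and geometrically linear. For $d=2$, $m=1$ and $S=\mathrm{id}$ the integrand is the exact restriction to anti-plane shear of the frame-indifferent energy $\min_\sigma\big(\frac12|F(\mathrm{Id}+\sigma e_3\otimes a_x)^{-1}|^2-\frac32-\sigma b_x\big)$. We do not treat the general frame-indifferent energies of \cite{NS,NSV}. We do not prove $W_\ho\in C^2$, and we do not expect our bounds on systematic errors to be sharp.
\end{remark}

\subsection{Reduction to log-concave measures}

Let $X$ be a finite set of sites, $K$ a symmetric operator on $\V^X$ with $0\le K\le1$, and $h\in\V^X$. We maximize
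\begin{equation}\label{G}
 \mathcal G_{K,h}(\sigma):=\tfrac12\ip{\sigma a}{K(\sigma a)}+\ip h{\sigma a}+\sum_x\sigma_xb_x\qquad\text{over }\sigma\in\{\pm1\}^X.
\end{equation}
Since $b$ has a density, the maximizer $\sigma$ is almost surely unique. We break ties lexicographically. We call $s:=\sigma a$ the \emph{polarization} and $e:=h+Ks$ the \emph{strain}, and set
\[
 \Gamma_K(h):=\E\max\mathcal G_{K,h},\qquad \bar s_K(h):=\E s.
\]
Reversing the signs on a set $A$ lowers $\mathcal G_{K,h}$ by
\begin{equation}\label{E}
 \cE(A):=2\sum_{x\in A}(\sigma_xb_x+s_x\cdot e_x)-2\ip{s\one_A}{K(s\one_A)}.
\end{equation}

The problem in Theorem~\ref{T2}(b) is of this form. Let $K=K_{\T_L}$ be the orthogonal projection onto $\{\D\varphi:\ \varphi:\T_L\to\R^m\}$, and let $g_f$ be the field in its range with $\D^*g_f=f$. Minimizing over $u$ at fixed $\sigma$ leaves $-\mathcal G_{K,h}(\sigma)$ plus a term independent of $\sigma$, where
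\begin{equation}\label{red}
 h=SF+g_f,\qquad SF+\D u=h+Ks.
\end{equation}
For $f=0$ we get
\begin{equation}\label{red2}
 \E W^{(L)}_\ho(F)=\tfrac12|SF|^2+\tfrac12\E|a_0|^2-L^{-d}\Gamma_K(SF).
\end{equation}
The next result takes the place of the convex lower bound of \cite{NS}.

\begin{theorem}[Log-concavity]\label{T3}
Under Assumption~\ref{ass}, for all $X$, $K$ and $h$, the polarization has a density of the form $\exp(-\frac{|s|^2}{4v}-\text{convex})$ on a subspace of $\V^X$. In particular,
\begin{equation}\label{sg}
 \E\exp\ip g{s-\E s}\le\exp(v|g|^2)\qquad\text{for all }g\in\V^X.
\end{equation}
The function $\Gamma_K$ is convex, and its gradient $\bar s_K$ is $2\kappa$-Lipschitz.
\end{theorem}

No decay of $K$ is assumed. The theorem therefore also applies to Dirichlet problems, to heterogeneous moduli, and to continuous bodies with one phase variable per grain.

The proof, given in Section~\ref{S3}, uses Pr\'ekopa's theorem. A one-dimensional precedent for a log-concave law of a maximizer is Chernoff's distribution \cite{BW,ZZ}. For non-convex gradient models at positive temperature and without disorder, strict convexity of the free energy was obtained by other methods in \cite{CDM,ABKM}.

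\subsection{Resonances and a Liouville theorem}

Theorem~\ref{T3} gives tightness of the periodic minimizers. Their limits need not be functions of the disorder, because the pattern of phases could keep changing as $L\to\infty$. To exclude this we study excitations of low energy.

For $\ell\ge1$ let $Q_\ell(z):=\{x\in\Z^d:|x-z|_\infty<\ell\}$. We use the scaled Sobolev norm and its local dual,
\[
 \|\varphi\|_\ell^2:=\ell^{-d}\sum_{j=0}^d\ell^{2j}|\nabla^j\varphi|^2,\qquad [g]_{z,\ell}:=\sup\big\{\ell^{-d}\ip g\varphi:\ \operatorname{supp}\varphi\subset Q_\ell(z),\ \|\varphi\|_\ell\le1\big\}.
\]
On $\Z^d$ we let $K$ be the orthogonal projection onto the $\ell^2$-closure of $\{\D\varphi:\varphi\text{ finitely supported}\}$. To a ground state $u$ we attach signs $\sigma_x$ that attain the minimum in $W(x,\nabla u(x))$. We set $s:=\sigma a$ and $e:=\D u$, and define $\cE(A)$ for finite $A$ by \eqref{E}.

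\begin{definition}\label{D:res}
An \emph{$n$-configuration} consists of a dyadic scale $\ell\in\{1,2,4,\dots\}$ and points $z_1,\dots,z_n\in\Z^d$ at mutual distance at least $8\ell$. It is \emph{$\Lambda$-resonant} if there are $\alpha>0$ and sets $A_i\subset Q_{2\ell}(z_i)$ with
\[
 [s\one_{A_i}]_{z_i,\ell}>\alpha\quad\text{for all }i,\qquad \cE\Big(\bigcup_{i\in I}A_i\Big)<\Lambda n\ell^d\alpha^2\quad\text{for all }I\subset\{1,\dots,n\}.
\]
The same definition applies on a torus that contains the cubes $Q_{4\ell+d}(z_i)$.
\end{definition}

\begin{proposition}[Resonance estimate]\label{P:res}
For all $\Lambda\ge1$ and $\delta>0$ there is $\kappa_0(\Lambda,\delta,d,S)>0$ with the following property. Under Assumption~\ref{ass} with $\kappa\le\kappa_0$, each $n$-configuration in a torus is $\Lambda$-resonant for the maximizer of \eqref{G} with probability at most $\delta^n$.
\end{proposition}

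\begin{theorem}[Liouville theorem]\label{T4}
There are $\Lambda\geq1$ and $\delta>0$, depending only on $d$ and $S$, with the following property. Let $(a,b)$ satisfy Assumption~\ref{ass}, and let $(u,\sigma)$ be a random ground state, possibly defined on a larger probability space. Suppose that for all $n$, each $n$-configuration is $\Lambda$-resonant with probability at most $\delta^n$. Then, on an event of probability at least $\frac12$, every ground state $u'$ with $\sup_x(1+|x|)^{-1/2}|u'(x)-u(x)|<\infty$ differs from $u$ by a constant.
\end{theorem}

Proposition~\ref{P:res} plays a role similar to that of Minami's estimate \cite{Mi} for random Schr\"odinger operators. The proof of Theorem~\ref{T4} is a multiscale analysis in the tradition of \cite{FS}, with a count of binary trees that is familiar from percolation theory. Here the probability of a resonance is not assumed to decay with the scale.

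\subsection{Notation}

For fields, $\ip\cdot\cdot$ and $|\cdot|$ denote the unnormalized $\ell^2$ product and norm. For a finite set, $|\cdot|$ is its cardinality. Distances in $\Z^d$ are taken in the maximum norm. The letter $C$ and the symbol $\lesssim$ refer to constants that depend only on $d$ and $S$. We use that the law of $a_0$ satisfies $\E\exp(g\cdot a_0)\le\exp(v|g|^2/2)$, see Step~2 in Section~\ref{S31}. By \eqref{ell} and the Fourier transform, $|\nabla\varphi|\lesssim|\D\varphi|$ on $\Z^d$ and on every torus.

\section{Proofs of the results for two-well composites}

We first show that the mean response is insensitive to changes of $K$ with small trace. Since $\bar s_K$ is $\frac12$-Lipschitz, for each $e\in\V^X$ the equation $y=\bar s_K(e-Ky)$ has a unique solution $y=:\cS_K(e)$. The map $\cS_K$ is $1$-Lipschitz.

\begin{lemma}\label{L:trace}
Let $0\le K'\le K\le1$, $P:=K-K'$ and $n:=\tr P$. Then $|\cS_K(e)-\cS_{K'}(e)|\le2\sqrt{vn}$ for all $e$. If $P\bar s_K(h)=0$, then $0\le\Gamma_K(h)-\Gamma_{K'}(h)\le vn$.
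\end{lemma}

\begin{proof}
Fix $h$ and let $y:=\bar s_K(h)$. For all $\sigma$ and $g$,
\[
 \mathcal G_{K,h+g}(\sigma)=\mathcal G_{K',h+Py+g}(\sigma)+\tfrac12\ip{\sigma a-y}{P(\sigma a-y)}-\tfrac12\ip y{Py}.
\]
Hence $H(g):=\Gamma_K(h+g)-\Gamma_{K'}(h+Py+g)+\frac12\ip y{Py}$ is non-negative. By \eqref{sg} the covariance of $s$ is at most $2v$, so inserting the maximizer of $\mathcal G_{K,h}$ gives $H(0)\le vn$. This proves the second claim.

Theorem~\ref{T3} gives $H(g)\le H(0)+\ip{DH(0)}g+\frac14|g|^2$. With $g=-2DH(0)$ we find $|y-\bar s_{K'}(h+Py)|^2=|DH(0)|^2\le vn$. Now take $h=e-K\cS_K(e)$, so that $y=\cS_K(e)$ and $h+Py=e-K'y$. Then $y$ solves the fixed point equation for $\cS_{K'}(e)$ up to an error $\sqrt{vn}$, and the first claim follows.
\end{proof}

For a rectangular box $B$, viewed as a torus, and a constant field $\eta\in\V$, put $\Gamma_B(\eta):=|B|^{-1}\Gamma_{K_B}(\eta)$. By translation invariance, $\bar s_{K_B}(\eta)$ is the constant field $D\Gamma_B(\eta)$.

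\begin{lemma}\label{L:hom}
There is a convex function $\Gamma_\ho$ on $\V$ with $2\kappa$-Lipschitz gradient such that, for all boxes $B$ with sides at least $\ell$,
\begin{equation}\label{rve}
 |\Gamma_B-\Gamma_\ho|\lesssim v/\ell,\qquad|D\Gamma_B-D\Gamma_\ho|\lesssim\sqrt{v/\ell}\qquad\text{on }\V.
\end{equation}
If $\T_L$ is partitioned into such boxes and $\tilde e$ is constant on each of them, then
\begin{equation}\label{loc}
 \|\cS_{K_{\T_L}}(\tilde e)-D\Gamma_\ho(\tilde e)\|\lesssim\sqrt{v/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let a rectangular torus $\T$ be partitioned into boxes $B$ with sides at least $\ell$. Set $K:=K_\T$ and $K'':=\bigoplus_BK_B$. Let $K'$ be the projection onto the fields $\D\varphi$ for which $\varphi$ vanishes on the $d$ lower faces of every box. Such a $\varphi$ has the same gradient on $\T$ and on the tori $B$. Hence $K'\le K$ and $K'\le K''$. Counting dimensions gives $\tr K,\tr K''\le m|\T|$ and $\tr K'\ge m|\T|(1-d/\ell)$.

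Since $K''$ annihilates fields that are constant on each box, $\cS_{K''}(\tilde e)=D\Gamma_B(\tilde e)$ on $B$. Two applications of Lemma~\ref{L:trace} yield
\begin{equation}\label{blocks}
 \sum_B\sum_{x\in B}|\cS_K(\tilde e)_x-D\Gamma_B(\tilde e_x)|^2\lesssim v|\T|/\ell.
\end{equation}
If all boxes are translates of $B$ and $\tilde e$ is constant, this reads $|D\Gamma_\T-D\Gamma_B|\lesssim\sqrt{v/\ell}$. All three projections annihilate constants, so the second part of Lemma~\ref{L:trace} gives $|\Gamma_\T-\Gamma_B|\lesssim v/\ell$. Any two boxes tile a common torus. Thus $\Gamma_B$ converges as $\ell\to\infty$, and \eqref{rve} holds. Inserting \eqref{rve} in \eqref{blocks} proves \eqref{loc}.
\end{proof}

By \eqref{red2} the limit \eqref{multi} exists, and
\begin{equation}\label{Whom}
 W_\ho(F)=\tfrac12|SF|^2+\tfrac12\E|a_0|^2-\Gamma_\ho(SF).
\end{equation}

\subsection{Single-cell formula, Proof of Theorem~\ref{T1}}

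\begin{proof}
Part (d) follows from \eqref{Whom} and Lemma~\ref{L:hom}. Take $\Lambda,\delta$ from Theorem~\ref{T4}, and then $\kappa_0$ from Proposition~\ref{P:res}.

\step1 Construction of a limit.

Let $\phi_L$ be the minimizer in \eqref{multi} with $\phi_L(0)=0$, and let $\sigma^L$, $s^L$ be its signs and polarization. Translation invariance gives $\E\nabla\phi_L=0$. By \eqref{red}, $\nabla\phi_L$ is the image of $s^L$ under a linear map of norm at most $C$. So \eqref{sg} gives the first bound in (c) for $\phi_L$.

Each component of $\phi_L(x)$ is the product of the corresponding row of $\nabla\phi_L$ with $\nabla G_x$, where $\nabla^*\nabla G_x=\delta_x-\delta_0$. Summing over the frequencies $k\in(-\pi,\pi]^d$ of the torus,
\[
 |\nabla G_x|^2\lesssim L^{-d}\sum_{k\ne0}|e^{ik\cdot x}-1|^2|k|^{-2}\lesssim\gamma_d(|x|).
\]
This gives the second bound in (c) for $\phi_L$.

Along a subsequence, $(a,b,\sigma^L,\phi_L)$ therefore converges in law, in the product topology, to some $(a,b,\sigma,\phi)$. Minimality under each finitely supported perturbation is a closed condition, and so is optimality of the signs. Hence $u:=Fx+\phi$ is a ground state with signs $\sigma$. Fatou's lemma gives (c) for $\phi$, and by the Borel--Cantelli lemma $\phi$ is a corrector. Uniform integrability and Lemma~\ref{L:hom} yield
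\begin{equation}\label{ident}
 \E\nabla\phi=0,\qquad\E W(0,F+\nabla\phi(0))=W_\ho(F),\qquad\E s_0=D\Gamma_\ho(SF).
\end{equation}

\step2 Uniqueness; proof of (a) and (c).

The kernel of $K_{\T_L}$ is a Riemann sum for the Fourier integral that defines the kernel of $K$. The symbol is bounded and continuous away from $0$, so the kernels converge pointwise. Resonance of a given configuration is an open condition on finitely many values of $(a,b,\sigma,\nabla\phi)$ and of the kernel. By the portmanteau theorem, the bound of Proposition~\ref{P:res} passes to the limit. Theorem~\ref{T4} shows that the corrector is unique with probability at least $\frac12$.

The triples $(a,b,\phi)$ for which $\phi$ is a corrector form a Borel set. The sets of $(a,b)$ with at least one, respectively at least two, correctors are therefore analytic, and hence measurable. They are shift invariant. By ergodicity there is exactly one corrector almost surely. It is measurable because its graph is Borel, and its gradient is stationary by uniqueness.

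\step3 Proof of (b).

By \eqref{EL} below, $\cE(\{0\})\ge0$, that is, $|b_0+a_0\cdot\D u(0)|\ge|K(a_0\delta_0)|^2$. If $K(a_0\delta_0)=0$, then $a_0\cdot S\nabla\varphi(0)=0$ for all $\varphi$, and so $a_0=0$. Hence $W(0,\cdot)$ is differentiable at $\nabla u(0)$, with derivative $S^*(\D u(0)-s_0)$. Now (b) follows from \eqref{ident} and \eqref{Whom}.
\end{proof}

\subsection{Error estimates, Proof of Theorem~\ref{T2}}

\begin{proof}
Part (a) is \eqref{rve}. Uniqueness and the first bound in (b) follow from \eqref{red} and \eqref{sg}. In particular the covariance of $\nabla u$ is at most $Cv$. Hence $\E\|u-\E u\|^2\lesssim vL^{-d}\sum_{k\neq0}|k|^{-2}\lesssim v\gamma_d(L)$.

For (c), let $K$ and $h$ be as in \eqref{red}. By \eqref{Whom}, the field $e_0:=SF+\D u_0$ solves $e_0=h+KD\Gamma_\ho(e_0)$. Taking differences gives $\|\nabla e_0\|\le2\|\nabla g_f\|\lesssim\|f\|$, where the last step uses the Fourier transform.

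Let $\ell:=\lceil L^{2/3}\rceil$ and partition $\T_L$ into boxes with sides between $\ell$ and $2\ell$. Let $\tilde e$ be the boxwise average of $e_0$. Poincar\'e's inequality, \eqref{loc}, and the Lipschitz continuity of $\cS_K$ and $D\Gamma_\ho$ show that
\[
 \rho:=\cS_K(e_0)-D\Gamma_\ho(e_0)\qquad\text{satisfies}\qquad\|\rho\|\lesssim\ell\|f\|+\sqrt{v/\ell}.
\]
By the definition of $\cS_K$ we have $\cS_K(e_0)=\bar s_K(h-K\rho)$. Therefore
\[
 \|\D(\E u-u_0)\|=\|K(\bar s_K(h)-D\Gamma_\ho(e_0))\|\le\tfrac32\|\rho\|.\qedhere
\]
\end{proof}

\section{Estimates for the law of the minimizer}\label{S3}

We begin with the cost of changing the field. Replacing $h$ by $h+g$ in \eqref{G} is the same as replacing $b_x$ by $b_x+a_x\cdot g_x$. Let $\PP_g$ be the law of this shifted disorder.

\begin{lemma}\label{L:shift}
We have $\E\log\frac{d\PP}{d\PP_g}\le\frac12\beta^2v|g|^2$. If $\beta^2v|g_x|^2\le\frac14$ for all $x$, then $\E\frac{d\PP}{d\PP_g}\le\exp(2\beta^2v|g|^2)$.
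\end{lemma}

\begin{proof}
For $y\in\R$, the variable $Z:=\psi(b_0-y)-\psi(b_0)$ satisfies $|Z|\le\beta|y|$ and $\E e^{-Z}=1$. Hoeffding's lemma gives $\E e^{\pm(Z-\E Z)}\le e^{\beta^2y^2/2}$. Hence $\E Z\le\beta^2y^2/2$ and $\E e^Z\le e^{\beta^2y^2}$. Apply this at each site with $y=a_x\cdot g_x$, conditionally on $a$. The sub-Gaussian bound for $a_x$ gives $\E y^2\le v|g_x|^2$ and $\E e^{\beta^2y^2}\le(1-2\beta^2v|g_x|^2)^{-1/2}\le e^{2\beta^2v|g_x|^2}$.
\end{proof}

\subsection{Log-concavity, Proof of Theorem~\ref{T3}}\label{S31}

\begin{proof}
\step1 Relabeling the wells.

Let $c:=\sigma b$. For fixed $\sigma'$, the map $(a,b)\mapsto(\sigma'a,\sigma'b)$ preserves the law of the disorder and sends the event $\{\sigma=\sigma'\}$ to $\{\sigma\equiv1\}$. Summing over $\sigma'$, we see that $(s,c)$ has the law of $(a,b)$ conditioned on $\{\sigma\equiv1\}$.

Introduce $t_x:=c_x+s_x\cdot(h+Ks)_x$. The map $(s,c)\mapsto(s,t)$ preserves volume. By \eqref{E}, up to a null set the conditioning event becomes
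\[
 \mathcal C:=\Big\{(s,t):\ \sum_{x\in A}t_x\ge\ip{s\one_A}{K(s\one_A)}\ \text{ for all }A\subset X\Big\}.
\]
This set is convex, because $K\ge0$. The density of $(s,t)$ is proportional to
\[
 \one_{\mathcal C}\exp\Big(-\frac{|s|^2}{2v}-\sum_xV(s_x)-\Psi(s,t)\Big),\qquad\Psi(s,t):=\sum_x\psi\big(t_x-s_x\cdot(h+Ks)_x\big).
\]

\step2 Convexity of the potential.

By (A2), $\psi(y)=\sup_{|\xi|\le\beta}(\xi y-\psi^*(\xi))$. Thus $\Psi+\beta|s|^2$ is a supremum over $\xi\in[-\beta,\beta]^X$ of functions of the form
\[
 (\text{affine in }(s,t))+\beta|s|^2-\ip{\xi s}{Ks}.
\]
The quadratic form here is non-negative, and hence convex. So $\Psi+\beta|s|^2$ is convex. Since $\frac1{2v}-\beta\ge\frac1{4v}$, the density of $(s,t)$ is $e^{-|s|^2/4v}$ times a log-concave function. Marginals of log-concave functions are log-concave \cite{Pr}, and the first claim follows.

A density $\exp(-\frac{|s|^2}{2w}-\text{convex})$ has covariance at most $w$ by \cite{BL}, and so do its exponential tilts. Its logarithmic Laplace transform therefore has Hessian at most $w$. With $w=2v$ this gives \eqref{sg}.

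\step3 The mean response.

As an average of maxima of affine functions, $\Gamma_K$ is convex. Its gradient is $\bar s_K$, since the maximizer is almost surely unique. Under $\PP_g$, the polarization for the field $h$ has the law of the polarization for $h+g$. The entropy inequality, \eqref{sg} and Lemma~\ref{L:shift} give, for all $\varphi$,
\[
 \ip\varphi{\bar s_K(h)-\bar s_K(h+g)}\le\tfrac12\beta^2v|g|^2+v|\varphi|^2.
\]
Optimizing in $\varphi$ yields $|\bar s_K(h)-\bar s_K(h+g)|\le\sqrt2\,\kappa|g|$.
\end{proof}

\subsection{Resonance estimate, Proof of Proposition~\ref{P:res}}

\begin{proof}
Dividing $a$ and $h$ by $\sqrt v$ and $b$ by $v$, we may assume $v=1$ and $\beta=\kappa$. Let $g_1,\dots,g_n$ be deterministic fields with $\operatorname{supp}g_i\subset Q_\ell(z_i)$ and $|g_i|\le1$. For $\xi\in\R^n$ let $s(\xi)$ be the polarization for the field $h+\sum\xi_ig_i$, and set
\[
 \Phi(\xi):=\max\mathcal G_{K,h+\sum\xi_ig_i},\qquad Y(\xi):=\big(\ip{g_i}{s(\xi)}\big)_{i\le n}.
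\]
Then $\Phi$ is convex and $Y(\xi)$ is a subgradient at $\xi$. Fix $\Lambda'\ge1$. For $p>0$, let $R(\xi,p)$ be the event that
\begin{equation}\label{R}
 \Phi(\xi')\ge\Phi(\xi)+y\cdot(\xi'-\xi)-\Lambda'np^2\qquad\text{for all }\xi'\in\R^n,\ y\in Y(\xi)+[0,p]^n.
\end{equation}
In Steps 1 and 2 we show, for $T\ge16$ and $\kappa\le1/(64\Lambda')$, that
\begin{equation}\label{Rb}
 \PP\big(R(0,p)\text{ for some }p>0\big)\le4e^{-nT^2/256}+\big(2e^{-T^2/8}\big)^n+(C\Lambda'\kappa T)^{n/4}.
\end{equation}

\step1 Large amplitudes.

Suppose that $R(0,p)$ holds with $q\le p<2q$, where $q=2^jT$ and $j\geq0$. Put $\one:=(1,\dots,1)$ and $\xi':=8\Lambda'q\one$. Use \eqref{R} with $y=Y(0)+q\one$, together with $\Phi(\xi')-\Phi(0)\le Y(\xi')\cdot\xi'$. We obtain
\[
 \one\cdot(Y(\xi')-Y(0))\ge nq/2.
\]
By Theorem~\ref{T3}, the left side has mean at most $16\kappa\Lambda'nq\le nq/4$. So $\one\cdot Y(\xi')$ or $-\one\cdot Y(0)$ exceeds its mean by at least $nq/8$. By \eqref{sg} this has probability at most $2e^{-nq^2/256}$. The sum over $j$ gives the first term in \eqref{Rb}.

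\step2 Small amplitudes.

Let $\bar Y:=\E Y(0)$. Averaging \eqref{sg} over Gaussian combinations of the $g_i$ gives $\E\exp(|Y(0)-\bar Y|^2/8)\le2^{n/2}$. Hence the second term in \eqref{Rb} bounds $\PP(|Y(0)-\bar Y|>T\sqrt n)$. Let $R^*(\xi)$ be the event that $|Y(\xi)-\bar Y|\le T\sqrt n$ and that $R(\xi,p)$ holds for some $p\le T$. It remains to bound $\PP(R^*(0))$.

Put $\xi_0:=1/(4\kappa)$ and $\lambda:=T/\xi_0$. Fix the disorder, and let $\Xi$ be the set of $\xi\in[-\xi_0,\xi_0]^n$ for which $R^*(\xi)$ holds. For each $\xi\in\Xi$ choose an admissible $p$, and attach to $\xi$
\[
 \text{the ball }B_r(\xi),\quad r:=p\sqrt{\Lambda'n/\lambda},\qquad\text{and the cube }Y(\xi)+\lambda\xi+[0,p]^n.
\]
If the cubes of $\xi$ and $\xi'$ share a point, then adding the two inequalities \eqref{R} gives $\lambda|\xi-\xi'|^2\le\Lambda'n(p^2+p'^2)$. So the two balls meet. In other words, disjoint balls have disjoint cubes.

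All cubes lie in the ball of radius $3T\sqrt n$ around $\bar Y$. A ball of radius $\rho\sqrt n$ in $\R^n$ has volume at most $(C\rho)^n$. Vitali's lemma provides disjoint balls $B_{r_j}(\xi_j)$ whose fivefold dilates cover $\Xi$. Hence
\[
 \operatorname{vol}\Xi\le\big(C\sqrt{\Lambda'/\lambda}\big)^n\sum_jp_j^n\le\big(CT\sqrt{\Lambda'/\lambda}\big)^n\le(2\xi_0)^n(C\Lambda'\kappa T)^{n/2}.
\]
By Fubini's theorem there is $\xi\in[-\xi_0,\xi_0]^n$ with $\PP(R^*(\xi))\le(C\Lambda'\kappa T)^{n/2}$. With $g:=\sum\xi_ig_i$ we have $\PP(R^*(\xi))=\PP_g(R^*(0))$, $\kappa|g_x|\le\frac14$ and $\kappa^2|g|^2\le n/16$. The Cauchy--Schwarz inequality and Lemma~\ref{L:shift} give $\PP(R^*(0))^2\le e^{n/8}\PP(R^*(\xi))$. This proves \eqref{Rb}.

\step3 Choice of the test fields.

Let $\mathsf g_i$ be a standard Gaussian vector in the space of fields supported in $Q_\ell(z_i)$, equipped with $\|\cdot\|_\ell$. Take these vectors independent of each other and of the disorder. For every field $\tau$, the variable $\ip\tau{\mathsf g_i}$ has standard deviation $\ell^d[\tau]_{z_i,\ell}$. The Sobolev inequality $|\varphi(x)|\lesssim\|\varphi\|_\ell$ gives $\E|\mathsf g_i|^2\lesssim\ell^d$. Fix $C_0=C_0(d,S)\ge1$ with $\PP(|\mathsf g_i|>C_0\ell^{d/2})\le\frac1{20}$.

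Suppose that the configuration is $\Lambda$-resonant, with $\alpha$ and $A_i$ as in Definition~\ref{D:res}. A standard normal variable exceeds $1$ with probability greater than $0.15$. So, with conditional probability at least $10^{-n}$, the fields $g_i:=\mathsf g_i/(C_0\ell^{d/2})$ satisfy
\[
 |g_i|\le1,\qquad p_i:=-2\ip{g_i}{s\one_{A_i}}\ge p:=\alpha\ell^{d/2}/C_0\qquad\text{for all }i.
\]
Reversing the signs on $\bigcup_{i\in I}A_i$ produces an affine minorant of $\Phi$ with slope $Y(0)+\sum_{i\in I}p_ie_i$. Its value at $0$ is at least $\Phi(0)-\Lambda'np^2$, where $\Lambda':=C_0^2\Lambda$. Convex combinations of these minorants give $R(0,p)$. By Fubini's theorem, the probability of resonance is at most $10^n$ times the right side of \eqref{Rb}. We choose first $T$ large and then $\kappa_0$ small.
\end{proof}

\section{Uniqueness of ground states}

\subsection{Strategy and proof of Theorem~\ref{T4}}

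Let $u$ be a ground state. If we add a finitely supported $\varphi$ to $u$ and reverse the signs on a finite set $A$, minimality gives
\[
 \ip{e-s+2s\one_A}{\D\varphi}+\tfrac12|\D\varphi|^2+2\sum_{x\in A}(\sigma_xb_x+s_x\cdot e_x)\ge0.
\]
Taking first $A=\emptyset$, and then minimizing over $\varphi$, we obtain
\begin{equation}\label{EL}
 \D^*(\D u-s)=0,\qquad\cE(A)\ge0.
\end{equation}
Let $(u',\sigma')$ be a second ground state with the growth stated in Theorem~\ref{T4}. Set
\[
 w:=u'-u,\qquad Z:=\{x:\sigma_x\ne\sigma_x'\},\qquad\tau:=s'-s=-2s\one_Z.
\]
By the law of large numbers we may assume that $\sup_{r\geq1}r^{-d}\sum_{Q_r(0)}|a_x|^2<\infty$. Together with a summation by parts, this gives $c_*<\infty$, depending on $a$ and $w$, with
\begin{equation}\label{apriori}
 [\tau]_{0,r}\le c_*,\qquad[\D w]_{0,r}\le c_*r^{-1/2}\qquad\text{for all }r\ge1.
\end{equation}
For a finite set $U$, add the costs \eqref{E} of $U\cap Z$ for $u$ and for $u'$. The second cost is non-negative, so
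\begin{equation}\label{swap}
 \cE(U\cap Z)\le\ip{\tau\one_U}{\D w-K(\tau\one_U)}.
\end{equation}
Thus the part of $Z$ in $U$ is an excitation of low energy, provided that it interacts weakly with the rest of $Z$.

We measure the difference of the two states by the \emph{amplitude}
\[
 \mu(z,\ell):=\sup_{r\ge\ell}\frac\ell r\big([\tau]_{z,r}+[\D w]_{z,r}\big).
\]
Let $\partial U$ be the set of points of $U$ with a nearest neighbour outside $U$. For dyadic $\ell$ we define the \emph{cutting cost}
\begin{equation}\label{theta}
 \theta(z,\ell)^2:=\min_{Q_\ell(z)\subset U\subset Q_{2\ell}(z)}\ \ell^{-d}\sum_{r\le\ell\text{ dyadic}}\ \sum_{\substack{y\in r\Z^d\\ \dist(y,\partial U)\le10r}}r^d[\tau]_{y,r}^2.
\end{equation}
From $\|\varphi\|_\ell\le(\ell/\ell')^{d/2}\|\varphi\|_{\ell'}$ for $\ell'\le\ell$ we get
\begin{align}
 [g]_{z',\ell'}&\le(\ell/\ell')^{2d}[g]_{z,\ell}&&\text{if }\ell'\le\ell,\ Q_{\ell'}(z')\subset Q_\ell(z),\label{mon}\\
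 \mu(z',\ell')&\lesssim(\ell/\ell')^{2d}\mu(z,\ell)&&\text{if }\ell'\le\ell,\ |z'-z|_\infty\le12\ell.\label{mon2}
\end{align}
The following three deterministic lemmas are proved in Section~\ref{S42}. The first says that the amplitude can grow much towards small scales only if $\tau$ is not small.

\begin{lemma}\label{L:grow}
There is $C_1=C_1(d,S)\geq1$ such that $\mu(z,\ell')\le C_1\mu(z,\ell)+C_1(\ell/\ell')^{2d}[\tau]_{z,\ell}$ for $1\le\ell'\le\ell$.
\end{lemma}

\begin{lemma}[Cheap cuts give resonances]\label{L:cut}
Let $B\ge1$ and $\alpha>0$. Suppose that an $n$-configuration satisfies $\mu(z_i,\ell)\le\alpha$, $\theta(z_i,\ell)\le B\alpha$ and $[\tau]_{z_i,\ell}\ge\alpha/B$ for all $i$. Then it is $CB^4$-resonant for $u$.
\end{lemma}

\begin{lemma}[Expensive cuts propagate]\label{L:shell}
Let $M\ge4$ be a power of two and $M\le k\le2M-2$ an integer. For dyadic $\ell\ge M$,
\[
 \theta(z,\ell)^2\lesssim M^{4d}\mu(z,\ell)^2+\frac1M\max_{z'\in\Sigma_k}\theta(z',\ell/M)^2,\qquad\Sigma_k:=\Big\{z+\frac\ell My:\ y\in\Z^d,\ |y|_\infty=k\Big\}.
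\]
For dyadic $\ell<M$ the estimate holds without the last term.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $N$ be a power of two, large in terms of $d$ and $S$. Put $M:=N^{8d}$ and $B:=M^{2d+1}$, and let $\Lambda:=CB^4$ be as in Lemma~\ref{L:cut}. Consider a triple $(z,\ell,\alpha)$ with $\ell$ dyadic, $\alpha>0$ and $\mu(z,\ell)\le\alpha$. We call it
\begin{itemize}
\item \emph{blocked} if $\theta(z,\ell)>B\alpha$,
\item \emph{active} if $\theta(z,\ell)\le B\alpha$ and $[\tau]_{z,\ell}\ge\alpha/B$.
\end{itemize}

\step1 Branching.

Let $(z,\ell,\alpha)$ be blocked and put $\alpha':=M^{1/3}\alpha$. We claim that $\ell\ge M$, and that every shell $\Sigma_k$ contains a point $z'$ of one of three types:
\begin{equation}\label{types}
 (z',\ell/M,\alpha')\text{ is blocked},\quad(z',\ell/N,\alpha')\text{ is blocked},\quad(z',\ell/N,\alpha')\text{ is active}.
\end{equation}
For large $M$, the first term in Lemma~\ref{L:shell} contributes at most $\frac12B^2\alpha^2$. Hence $\ell\ge M$, and some $z'\in\Sigma_k$ has $\theta(z',\ell/M)\ge C^{-1}\sqrt MB\alpha>B\alpha'$. By \eqref{mon2},
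\[
 \mu(z',\ell/N)\le CM^{1/4}\alpha\le\alpha'.
\]
If $[\tau]_{z',\ell/N}\ge\alpha'/B$, then $z'$ is of the second or third type. Otherwise Lemma~\ref{L:grow} gives $\mu(z',\ell/M)\le C_1CM^{1/4}\alpha+C_1\alpha'/M\le\alpha'$, and $z'$ is of the first type.

\step2 Counting configurations.

Consider an $n$-configuration at scale $\ell$ whose triples are blocked with a common $\alpha$. Around each of its points, apply Step~1 to the six shells with $k=M+8iM/N$, $i=0,\dots,5$. We obtain $6n$ points at mutual distance at least $8\ell/N$. At least $2n$ of them are of the same type in \eqref{types}. This gives a $2n$-configuration at scale $\ell/M$ or $\ell/N$ whose triples, with the common amplitude $\alpha'$, are all blocked or all active. It is a subset of a deterministic set of at most $n(5M)^d$ points. So there are at most $2\cdot2^{n(5M)^d}$ possibilities for it.

Let $\mu_j:=\mu(0,M^j)$. We call $j\geq1$ \emph{bad} if $[\tau]_{0,M^j}>\mu_j/B$, and \emph{good} otherwise. For bad $j$ we have $\mu_j>0$, and $(0,M^j,\mu_j)$ is active or blocked. Starting from this triple, repeat the above construction as long as the triples are blocked. It terminates, since blocked triples have scale at least $M$. After $k\ge0$ steps we reach a $2^k$-configuration of active triples, which is $\Lambda$-resonant by Lemma~\ref{L:cut}.

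This configuration belongs to a deterministic list $\mathcal F_{j,k}$ with at most $C_M^{2^k}$ members, where $C_M$ depends only on $M$ and $d$. Let $\mathcal B_j$ be the event that some member of $\bigcup_k\mathcal F_{j,k}$ is $\Lambda$-resonant. This event does not depend on $u'$, and it occurs whenever $j$ is bad for some $u'$. For small $\delta$,
\[
 \PP(\mathcal B_j)\le\sum_{k\ge0}(C_M\delta)^{2^k}\le\frac1{128d}.
\]
By Markov's inequality, with probability at least $\frac12$ at most $J/(32d)$ of the events $\mathcal B_1,\dots,\mathcal B_{2J}$ occur. By Fatou's lemma, this holds for infinitely many $J$ on an event of probability at least $\frac12$. We work on that event and consider only such $J$.

\step3 Conclusion.

By \eqref{mon}, $\mu_{j-1}\le M^{2d}\mu_j$ for every $j$. For good $j$ we have two better bounds:
\[
 \mu_{j-1}\le\mu_j/M+c_*M^{-(j-1)/2},\qquad\mu_{j-1}\le2C_1\mu_j.
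\]
The first follows from \eqref{mon} and \eqref{apriori}, the second from Lemma~\ref{L:grow}. At a bad index they hold up to a factor $M^{4d}$. All bad indices up to $2J$ together thus cost at most a factor $M^{J/8}$.

For $J<j\le2J$ we use the first bound in the form $\mu_{j-1}\le\max\{2\mu_j/M,\,2c_*M^{-J/2}\}$. Since $\mu_{2J}\le2c_*$, we get $\mu_J\le2c_*M^{-3J/8}$. For $j\le J$ we use the second bound and find
\[
 \mu_0\le(2C_1)^JM^{J/8}\mu_J\le2c_*\big(2C_1M^{-1/4}\big)^J.
\]
For large $M$, letting $J\to\infty$ gives $\mu_0=0$. Hence $\D w=0$ on $\Z^d$. By \eqref{ell}, the Fourier transform of $w$ is supported at the origin, so $w$ is a polynomial. Its growth forces it to be constant.
\end{proof}

\subsection{Proofs of Lemmas~\ref{L:grow}, \ref{L:cut} and \ref{L:shell}}\label{S42}

We use two linear estimates of Calder\'on--Zygmund type, which are proved in the appendix.

\begin{lemma}\label{L:int}
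Let $\ell\ge1$. Let $\zeta$ be supported in $Q_{12\ell}(z)$, equal to $1$ on $Q_{5\ell}(z)$, and satisfy $|\nabla^j\zeta(x)|\lesssim\ell^{-j}$ for $j\le d$. Then $h:=\D w-K(\zeta\tau)$ satisfies $\ell^j|\nabla^jh(x)|\lesssim\mu(z,\ell)$ for $x\in Q_{4\ell}(z)$ and $j\le d$.
\end{lemma}

\begin{lemma}\label{L:sep}
Let $P_i=Q_{\ell_i}(z_i)$ be finitely many cubes with bounded overlap. Let $g_i$ be supported in $P_i$, let $\alpha_i:=[g_i]_{z_i,2\ell_i}$, and let $\bar g_i$ be the field that is constant on $P_i$, vanishes elsewhere, and has the same sum as $g_i$. Then $|\bar g_i(x)|\lesssim\alpha_i$ and
\[
 \sum_{\dist(P_i,P_j)\ge\max\{\ell_i,\ell_j\}}\big|\ip{g_i}{Kg_j}-\ip{\bar g_i}{K\bar g_j}\big|\lesssim\sum_i\alpha_i^2\ell_i^d.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:grow}]
By \eqref{mon} we only need to bound $[\D w]_{z,r}$ for $\ell\ge12$ and $\ell'\le r\le\ell/3$. Apply Lemma~\ref{L:int} at scale $\ell/12$. Then $[h]_{z,r}\lesssim\mu(z,\ell)$. Let $\|\varphi\|_r\le1$. Since $K$ is bounded and commutes with $\nabla$,
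\[
 r^{-d}\ip{K(\zeta\tau)}\varphi\le(\ell/r)^d[\tau]_{z,\ell}\|\zeta K\varphi\|_\ell\lesssim(\ell/r)^d[\tau]_{z,\ell}\|\varphi\|_\ell\le(\ell/r)^{2d}[\tau]_{z,\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cut}]
\step1 A single cube.

Let $U$ be optimal in \eqref{theta}, and write $\theta$, $\mu$ for the values at $(z,\ell)$. We claim that
\begin{equation}\label{one}
 [\tau\one_U]_{z,4\ell}\lesssim\theta,\qquad\cE(U\cap Z)\lesssim\ell^d(\theta^2+\mu^2).
\end{equation}
We use a Whitney decomposition. Let $\varrho:=\dist(\cdot,\partial U)$. Choose $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$, and put $\chi_{y,r}:=\chi((\cdot-y)/r)$. For dyadic $r\le\ell$ and $y\in r\Z^d$ set
\[
 \omega_r:=\sum_{y'\in r\Z^d,\ \varrho(y')\le8r}\chi_{y',r},\qquad\omega_{1/2}:=0,\qquad\eta_{y,r}:=\chi_{y,r}(\omega_r-\omega_{r/2}).
\]
We have $\omega_r=1$ on $\{\varrho\le7r\}$ and $\omega_r=0$ on $\{\varrho\ge9r\}$. In particular $\sum\eta_{y,r}=\omega_\ell$ is an admissible cut-off in Lemma~\ref{L:int}.

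We keep only the pairs $(y,r)$ with $\eta_{y,r}\neq0$. They satisfy $\varrho(y)\le10r$, and $\varrho(y)\ge\frac52r$ if $r\ge2$. Hence the cubes $Q_r(y)$ have bounded overlap, even after enlargement by $d$ sites. Each lies in $U$ or in its complement, and for $r\geq2$ so does $Q_{5r/2}(y)$. So two cubes on opposite sides are separated as in Lemma~\ref{L:sep}. Moreover $[\eta_{y,r}\tau]_{y,2r}\lesssim[\tau]_{y,r}$ and $\sum r^d[\tau]_{y,r}^2\le\ell^d\theta^2$.

The field $\tau\one_U$ is the sum of the pieces $\eta_{y,r}\tau$ that lie in $U$. For $\|\varphi\|_{4\ell}\le1$, the product rule and bounded overlap give $\sum r^d\|\eta_{y,r}\varphi\|_r^2\lesssim\ell^d$. Therefore
\[
 \ip{\tau\one_U}\varphi\le\sum r^d[\tau]_{y,r}\|\eta_{y,r}\varphi\|_r\lesssim\ell^d\theta,
\]
which is the first claim. With $h:=\D w-K(\omega_\ell\tau)$, inequality \eqref{swap} reads
\[
 \cE(U\cap Z)\le\ip{\tau\one_U}h+\ip{\tau\one_U}{K(\omega_\ell\tau-\tau\one_U)}.
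\]
The first term is at most $C\ell^d\theta\mu$, by the first claim and Lemma~\ref{L:int}. The second is the interaction of the pieces inside $U$ with those outside. By Lemma~\ref{L:sep} we may replace the pieces by their averages at a cost $C\ell^d\theta^2$. The averaged interaction is at most $C\ell^d\theta^2$, since $K$ has norm one. This proves \eqref{one}.

\step2 Several cubes.

Let $U_i$ be optimal for $(z_i,\ell)$. Put $A_i:=U_i\cap Z$ and $g_i:=\tau\one_{U_i}=-2s\one_{A_i}$. Since $Q_\ell(z_i)\subset U_i$, we have $[s\one_{A_i}]_{z_i,\ell}\ge\alpha/(2B)$. By \eqref{E},
\[
 \cE\Big(\bigcup_{i\in I}A_i\Big)=\sum_{i\in I}\cE(A_i)-\frac12\sum_{i,j\in I,\ i\ne j}\ip{g_i}{Kg_j}.
\]
Apply Lemma~\ref{L:sep} with $P_i=Q_{2\ell}(z_i)$, and note that $|\sum_{i\ne j}\ip{\bar g_i}{K\bar g_j}|\le2\sum_i|\bar g_i|^2$. By \eqref{one}, the right side above is at most $Cn\ell^dB^2\alpha^2$. So Definition~\ref{D:res} holds with amplitude $\alpha/(4B)$ and $\Lambda=CB^4$.
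\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:shell}]
For any admissible $U$, the terms in \eqref{theta} with $r>\ell/M$ contribute at most $CM^{4d}\mu(z,\ell)^2$, by \eqref{mon2}. This settles the case $\ell<M$.

Otherwise let $\ell':=\ell/M$. Let $U(z')$ be optimal for $(z',\ell')$, and set
\[
 U:=Q_{k\ell'}(z)\cup\bigcup_{z'\in\Sigma_k}U(z').
\]
Then $Q_\ell(z)\subset U\subset Q_{2\ell}(z)$. Every $x$ with $|x-z|_\infty=k\ell'$ lies in some $Q_{\ell'}(z')\subset U(z')$. Hence no point of $Q_{k\ell'}(z)$ belongs to $\partial U$, and $\partial U\subset\bigcup\partial U(z')$. The terms with $r\le\ell'$ thus contribute at most $M^{-d}\sum_{z'\in\Sigma_k}\theta(z',\ell')^2$. Finally, $|\Sigma_k|\lesssim M^{d-1}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{L:int}}

The symbol of $\D$ is $\hat\D(k)z=S\big(z\otimes(e^{ik_j}-1)_j\big)$, and that of $K$ is $\hat K=\hat\D(\hat\D^*\hat\D)^{-1}\hat\D^*$. By \eqref{ell}, $\hat K$ is smooth on the torus away from $0$, with $|\partial^\nu\hat K(k)|\le C_\nu|k|^{-|\nu|}$ on $[-\pi,\pi]^d$.

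Fix $\rho\in C_c^\infty(B_1)$ equal to $1$ near $0$. Let $R_\ell$ have symbol $\rho(\ell k)$, and put $K_\ell:=K(1-R_\ell)$. A smooth dyadic piece of $\hat K$ at $|k|\approx1/r$ has a kernel whose $j$-th differences are bounded by $C_{j,n}r^{-d-j}(1+|x|/r)^{-n}$ for every $n$. The same holds for $R_\ell$ with $r=\ell$. Summing over $r$, we obtain
\begin{equation}\label{kernel}
\begin{gathered}
 |\nabla^jK(x)|\le C_j(1+|x|)^{-d-j},\qquad|\nabla^j(K-K_\ell)(x)|\le C_j\ell^{-d-j},\\
 |\nabla^jK_\ell(x)|\le C_{j,n}(1+|x|)^{-d-j}(1+|x|/\ell)^{-n}.
\end{gathered}
\end{equation}
The fields $w$ and $\tau$ grow polynomially, and $\D^*(\D w-\tau)=0$ by \eqref{EL}. Since the symbol of $1-R_\ell$ vanishes near $0$, it follows that $(1-R_\ell)\D w=K_\ell\tau$. Hence
\[
 h=R_\ell\D w+K_\ell\big((1-\zeta)\tau\big)-(K-K_\ell)(\zeta\tau).
\]
For $x\in Q_{4\ell}(z)$ this gives $\ell^j\nabla^jh(x)=\ip{\D w}{\varphi_1}+\ip\tau{\varphi_2}$ componentwise, where for $i\le d$
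\[
 \ell^i|\nabla^i\varphi_{1,2}(y)|\lesssim\ell^{-d}(1+|y-z|/\ell)^{-2d-2}.
\]
Split $\varphi_{1,2}$ smoothly into pieces on dyadic annuli around $z$ with outer radii $r=2^p\ell$. The $p$-th piece has $\|\cdot\|_r$-norm at most $C\ell^{-d}2^{-p(d+2)}$. Since $[\tau]_{z,r}+[\D w]_{z,r}\le2^p\mu(z,\ell)$, it contributes at most $C2^{-p}\mu(z,\ell)$. We conclude by summing over $p$.\qed

\subsection{Proof of Lemma~\ref{L:sep}}

Let $\zeta_i$ be a cut-off, smooth at scale $\ell_i$, that equals $1$ on $P_i$ and is supported within distance $\ell_i/4$ of $P_i$. Testing $g_i$ with $\zeta_i$ gives $|\bar g_i(x)|\lesssim\alpha_i$.

Consider a separated pair and let $d_{ij}:=\dist(P_i,P_j)$. By \eqref{kernel}, the kernel
\[
 k(x,y):=\zeta_i(x)\zeta_j(y)\big(K(x-y)-K(z_i-z_j)\big)
\]
satisfies $\ell_i^p\ell_j^q|\nabla_x^p\nabla_y^qk(x,y)|\lesssim(\ell_i+\ell_j)d_{ij}^{-d-1}$ for $p,q\le d$. The constant $K(z_i-z_j)$ acts in the same way on $(g_i,g_j)$ and on $(\bar g_i,\bar g_j)$. Therefore
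\[
 \big|\ip{g_i}{Kg_j}-\ip{\bar g_i}{K\bar g_j}\big|\lesssim\alpha_i\alpha_j\ell_i^d\ell_j^d(\ell_i+\ell_j)d_{ij}^{-d-1}.
\]
Let $G:=\sum\alpha_j\one_{P_j}$, and let $\mathcal MG$ be its Hardy--Littlewood maximal function. For $x\in P_i$, summing over the $j$ separated from $i$ gives
\[
 \sum_j\alpha_j\ell_j^d\,\ell_id_{ij}^{-d-1}\lesssim\sum_{|y-x|\ge\ell_i}G(y)\,\ell_i|x-y|^{-d-1}\lesssim\mathcal MG(x).
\]
By symmetry and the maximal theorem, the full sum is at most $C\ip G{\mathcal MG}\lesssim|G|^2\lesssim\sum_i\alpha_i^2\ell_i^d$.\qed

\end{document}
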